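\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dom}{\mathcal{P}^+}
\newcommand{\wt}{\mathcal{P}}
\newcommand{\udim}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Components of $V(\rho)\otimes V(\rho)$]{Components of $V(\rho)\otimes V(\rho)$ for symmetric Kac--Moody Lie algebras}
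\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kostant conjectured that $V(\rho)\otimes V(\rho)$ contains $V(\nu)$ for every dominant weight $\nu\le 2\rho$. We prove this, with no saturation factor, for every Kac--Moody Lie algebra whose Cartan matrix is symmetric with entries at least $-2$. This class contains the finite and affine algebras of types $A,D,E$, all the algebras $E_n$, and all symmetric hyperbolic algebras of rank at least three. The bound $-2$ cannot be lowered. We also determine the components of $V(\lambda)\otimes V(\rho)$ with regular highest weight, whenever the simple roots orthogonal to $\lambda$ are of finite type. The main tool is a dimension estimate for degenerations of modules over the preprojective algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a symmetrizable Kac--Moody Lie algebra over $\C$, and let $V(\lambda)$ be its irreducible module of dominant integral highest weight $\lambda$. Every component $V(\nu)$ of $V(\lambda)\otimes V(\mu)$ satisfies $\nu\le\lambda+\mu$. Crystals and paths compute the multiplicity of any given $V(\nu)$, but it is rare that one can say in closed form which multiplicities are nonzero.

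The best known case in which such an answer is expected comes from the exterior algebra. For $\g$ semisimple, $\bigwedge\g$ is a direct sum of copies of $V(\rho)\otimes V(\rho)$ (see \cite{Kos}), and Kostant predicted that the obvious necessary condition is the only one.

\begin{conjecture}[Kostant]\label{conj}
If $\nu$ is dominant and $\nu\le2\rho$, then $V(\nu)\subset V(\rho)\otimes V(\rho)$.
\end{conjecture}

Berenstein and Zelevinsky \cite{BZ} proved this in type $A$. Chiriv\`i, Kumar and Maffei \cite{CKM} proved it for all semisimple $\g$ after multiplying the three weights by a saturation factor; see also \cite{Bo}. Together with the recent saturation theorem for even spin groups \cite{OA}, this gives type $D$. The exceptional types have been checked by direct computation; see \cite{BJ}, where $V(m\rho)\otimes V(n\rho)$ is studied as well. In infinite dimensions the main result is due to Jeralds and Kumar.

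\begin{theorem}[\cite{JK}]
Let $\g$ be untwisted affine and let $\nu\le2\rho$ be dominant. Then $V(d\nu)\subset V(d\rho)\otimes V(d\rho)$ for every saturation factor $d$ of $\g$. In type $A_n^{(1)}$ one also has $V(\nu)\subset V(\rho)\otimes V(\rho)$.
\end{theorem}

They conjecture that $d$ can be removed in all untwisted affine types \cite[Conjecture 6.3]{JK}. Their proof rests on saturation factors, the Virasoro algebra and diagram rotations, and it does not reach indefinite type. There, Biswal and Polo \cite{BP} have constructed components $V(2\rho-\beta)$ for which $\beta$ is supported on a simply-laced forest and has coefficients at most $2$. Our main theorem is the following (Theorem \ref{main} in the text).

\begin{theorem}\label{A}
Let $\g$ be a Kac--Moody Lie algebra whose generalized Cartan matrix is symmetric with all entries $\ge-2$. Let $\nu$ be a dominant integral weight. Then
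$$V(\nu)\subset V(\rho)\otimes V(\rho)\quad\Longleftrightarrow\quad\nu\le2\rho.$$
\end{theorem}

The hypothesis says that every rank two subdiagram is of finite or affine type. Thus the theorem applies to every simple graph, for instance to $E_{10}$ and $E_{11}$, and to every symmetric hyperbolic algebra of rank at least three. It settles the conjecture of Jeralds and Kumar in types $D_n^{(1)},E_6^{(1)},E_7^{(1)},E_8^{(1)}$. In finite type it gives one proof for $A$, $D$ and $E$, using neither saturation theorems nor computers. The hypothesis on the entries is sharp: the conclusion fails for a symmetric matrix with entries $\ge-3$, and for every symmetrizable matrix with an entry $\le-4$ (Proposition \ref{fail}). We do not treat non-symmetric Cartan matrices.

We deduce Theorem \ref{A} from a result on more general products (Theorem \ref{regular}). A dominant weight is \emph{regular} if it is orthogonal to no simple root.

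\begin{theorem}\label{B}
Let $\g$ be as in Theorem \ref{A}. Let $\lambda,\kappa$ be dominant integral weights such that $\kappa$ is regular and the simple roots orthogonal to $\lambda$ form a subdiagram of finite type. Then $V(\kappa)\subset V(\lambda)\otimes V(\rho)$ if and only if $\kappa-\lambda$ is a weight of $V(\rho)$.
\end{theorem}

Here is the plan. If $\kappa-\lambda$ is a weight of $V(\rho)$, then $V(\kappa)\subset V(\lambda)\otimes V(\mu)$ for the dominant conjugate $\mu\le\rho$ of $\kappa-\lambda$. In Section \ref{S3} we show that one can climb from $\mu$ to $\rho$ by steps of two kinds, each attached to an affine Dynkin diagram. In Sections \ref{S4} and \ref{S5} we show that $V(\kappa)$ survives each step. Occurrence of $V(\kappa)$ means that a certain variety of nilpotent modules over the preprojective algebra is nonempty. A step produces a family of non-nilpotent modules whose dimension is only one less than the dimension this variety would have. When we contract the family to the nilpotent locus, regularity of $\kappa$ makes every other possible limit too small to contain it. In Section \ref{S6} we reach singular $\nu$ by splitting $2\rho-\nu$ into a part covered by Theorem \ref{B} and a part supported on a subdiagram of finite type.

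The varieties we use are variants of the tensor product varieties of Nakajima \cite{Na} and Malkin \cite{Mal}, and we rely on the work of Lusztig \cite{Lu}, Kashiwara--Saito \cite{KS} and Crawley-Boevey \cite{CB1,CB2}. The polyhedral argument of Section \ref{poly} extends those of \cite{CKM,JK}. Our first kind of step is one of Stembridge's covering relations \cite{St}. The second takes over, for arbitrary $\g$, the role played in \cite{JK} by the Goddard--Kent--Olive construction.

\section{Notation and conventions}

Our reference for Kac--Moody algebras is \cite{Kac}. Until Section \ref{other}, $(a_{ij})_{i,j\in I}$ is a symmetric generalized Cartan matrix with all $a_{ij}\ge-2$, and $\g$ is its Lie algebra, with Chevalley generators $e_i,f_i$ and Weyl group $W$. The Dynkin graph has $-a_{ij}$ edges between distinct vertices $i$ and $j$. The invariant form satisfies $(\alpha_i|\alpha_j)=a_{ij}$. We write
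$$\lambda(i):=(\lambda|\alpha_i),\qquad |\lambda|^2:=(\lambda|\lambda).$$
The set of dominant integral weights is $\dom$, and the set of weights of $V(\mu)$ is $\wt(\mu)$. We fix fundamental weights $\Lambda_i$ and put $\Lambda_J=\sum_{j\in J}\Lambda_j$ and $\rho=\Lambda_I$.

For a real combination $\beta=\sum\beta_i\alpha_i$ we use the support $\supp\beta$ and the height $\hgt\beta=\sum\beta_i$, and we write $\beta\ge0$ if all $\beta_i\ge0$. Note the difference between the coefficient $\beta_i$ and the pairing $\beta(i)$. Let $Q^+$ be the set of $\beta\ge0$ with integer coefficients. For weights, $\lambda\le\mu$ means $\mu-\lambda\in Q^+$.

A subset $J\subset I$ has a Weyl group $W_J$, a Lie algebra $\g_J$ and modules $V_J(\lambda)$. If $J$ is of finite type (possibly empty or disconnected), $\g_J$ is semisimple and simply-laced, and $\rho_J$ denotes half the sum of its positive roots. If $J$ is also connected, $\theta_J$ is its highest root. If $J$ is connected of affine type, its smallest positive imaginary root $\delta$ is called a \emph{basic null root}. Then $|\delta|^2=0$ and $-\delta\in\dom$.

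We use three consequences of \cite[Theorem 4.3]{Kac}.
\begin{enumerate}
\item[(K1)] If $v\ge0$ and $v(j)>0$ for all $j\in\supp v$, then $\supp v$ is of finite type.
\item[(K2)] If $J$ is not of finite type, there is a nonzero $v\ge0$ supported in $J$ with $v(i)\le0$ for all $i\in I$.
\item[(K3)] If $v\ge0$ is nonzero, has connected support, and $v(j)=0$ for all $j\in\supp v$, then $v$ is a multiple of a basic null root.
\end{enumerate}

\section{Weights of $V(\rho)$ and the dominant weight polyhedron}\label{S3}

\subsection{Weights of $V(\rho)$}
By \cite[Proposition 11.2]{Kac}, $\wt(\rho)$ consists of the $W$-conjugates of the dominant weights $\mu\le\rho$. The character formula gives
$$\operatorname{ch}V(\rho)=e^\rho\prod_{\alpha>0}(1+e^{-\alpha})^{\operatorname{mult}\alpha}.$$

\begin{lemma}\label{toggle}
Let $\xi\in\wt(\rho)$. If $\xi(j)\ge0$ then $\xi-\alpha_j\in\wt(\rho)$. If $\xi(j)\le0$ then $\xi+\alpha_j\in\wt(\rho)$.
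\end{lemma}

\begin{proof}
For $\xi(j)\ne0$ this holds in any integrable module. Let $\xi(j)=0$. The character is $1+e^{-\alpha_j}$ times a series with nonnegative coefficients, so at least one of $\xi\pm\alpha_j$ is a weight. These two are exchanged by $s_j$.
\end{proof}

\subsection{The dominant weight polyhedron}\label{poly}
Put
$$\mathcal D:=\{\beta\ge0:\ \beta(i)\le2\text{ for all }i\},\qquad \mathcal K:=\{\iota\ge0:\ \iota(i)\le0\text{ for all }i\}.$$
The dominant weights $\nu\le2\rho$ are the weights $2\rho-\beta$ with $\beta\in\mathcal D\cap Q^+$.

\begin{proposition}\label{D}
We have $\mathcal D=\operatorname{conv}\{2\rho_J:J\text{ of finite type}\}+\mathcal K$. If $\beta\in\mathcal D\cap Q^+$, then $\rho-\beta\in\wt(\rho)$.
\end{proposition}

\begin{proof}
The polyhedron $\mathcal D$ contains no line and has characteristic cone $\mathcal K$, so for the first claim we need only find its vertices. At a vertex $\beta$, at least $|I|$ of the defining inequalities are equalities. Since $\beta_i=0$ forces $\beta(i)\le0$, exactly one of $\beta_i=0$ and $\beta(i)=2$ holds for each $i$. By (K1), $J=\supp\beta$ is of finite type, and then $\beta=2\rho_J$.

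Let $w\in W$. The weight $\rho-2\rho_J$ lies in $W_J\rho$, so $\rho-w(\rho-2\rho_J)\ge0$. For $\iota\in\mathcal K$ the element $-\iota$ is dominant, so $w\iota\ge\iota\ge0$. Hence $w(\rho-\beta)\le\rho$ for every $\beta\in\mathcal D\cap Q^+$. If $w$ minimizes the height of $\rho-w(\rho-\beta)$, then $w(\rho-\beta)$ is dominant, so it is a weight of $V(\rho)$.
\end{proof}

\subsection{Climbing to $\rho$}

\begin{proposition}\label{climb}
Let $\mu'\in\dom$ with $\mu'\le\rho$ and $\mu'\ne\rho$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a connected $J$ of finite type such that $\mu'(j)=0$ for all $j\in J$, and $\mu'+\theta_J$ is dominant and $\le\rho$.
\item[(b)] There is a basic null root $\delta$ with $\mu'+\delta\in\wt(\rho)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\gamma=\rho-\mu'$. We distinguish three cases.

\emph{Case 1: $\mu'$ is not regular.} Let $J$ be a connected component of $\{j:\mu'(j)=0\}$. For $j\in J$ we have $\gamma(j)=1$, so $\gamma_j>0$. Applying (K1) to $\sum_{j\in J}\gamma_j\alpha_j$ shows that $J$ is of finite type. By Lemma \ref{toggle}, $\mu'+\alpha_j\in\wt(\rho)$ for $j\in J$. The group $W_J$ fixes $\mu'$ and is transitive on the roots of $J$, so $\xi:=\mu'+\theta_J\in\wt(\rho)$. If $\xi$ is dominant, (a) holds.

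Otherwise $\xi(k)<0$ for some $k\notin J$ adjacent to $J$, and $\mu'(k)\ge1$. Let $\mu$ be the dominant conjugate of $\xi$, and put $\zeta=\mu-\mu'$. Then
$$(\mu|\zeta)+(\mu'|\zeta)=|\xi|^2-|\mu'|^2=2.$$
Since $\xi\neq\mu$ is a weight of $V(\mu)$, we have $(\mu|\zeta)\ge(\mu|\mu-\xi)\ge1$. Since $\mu\ge s_k\xi$, we have $(\mu'|\zeta)\ge-\xi(k)\mu'(k)$. Hence $\mu'(k)=1$, $\xi(k)=-1$ and $(\theta_J|\alpha_k)=-2$. So $\theta_J+\alpha_k$ is a root of square length $0$, and $\mu'+\theta_J+\alpha_k=s_k\xi\in\wt(\rho)$.

Let $\delta$ be the $W_J$-conjugate of $\theta_J+\alpha_k$ with $\delta(j)\le0$ for all $j\in J$. Then $\mu'+\delta\in\wt(\rho)$. Moreover $\delta$ is a positive root with $\delta_k=1$, and $\delta-\alpha_k$ is nonzero and supported in $J$. Thus $0<|\delta-\alpha_k|^2=2-2\delta(k)$, and so $\delta(k)\le0$. From $\sum\delta_i\delta(i)=0$ we get $\delta(i)=0$ on $\supp\delta$. By (K3) and $\delta_k=1$, $\delta$ is a basic null root, and (b) holds.

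In the remaining cases $\mu'$ is regular, that is, $\gamma(i)\le0$ for all $i$.

\emph{Case 2: $\supp\gamma$ contains a double edge.} Suppose that some double edge $\{i,k\}\subset\supp\gamma$ has $\gamma(k)\ge-1$. Since $\gamma-\alpha_i\in\mathcal D$, Proposition \ref{D} gives $\mu'+\alpha_i\in\wt(\rho)$. Its pairing with $\alpha_k$ is $-1-\gamma(k)\le0$. By Lemma \ref{toggle}, (b) holds with $\delta=\alpha_i+\alpha_k$.

Suppose instead that $\gamma(k)\le-2$ at both ends of every double edge in $\supp\gamma$. Take any such edge $\{i,j\}$ and put $\delta=\alpha_i+\alpha_j$. For $k\in\supp\gamma$ we have $-\delta(k)\le4$, and $-\delta(k)\le2$ unless $k$ is joined to $i$ or $j$ by a double edge. So $(\gamma-\delta)(k)\le2$. This also holds for $k\notin\supp\gamma$. Thus $\gamma-\delta\in\mathcal D$, and (b) follows from Proposition \ref{D}.

\emph{Case 3: $\supp\gamma$ contains no double edge.} Consider the nonzero $\delta\in Q^+$ with $\delta\le\gamma$ and $|\delta|^2\le0$. The vector $\gamma$ is one of them. Choose one of least height and, subject to that, with $\sum\delta_i\gamma_i$ largest. Its height is at least $3$. For $i\in\supp\delta$, minimality gives $|\delta-\alpha_i|^2\ge2$, that is, $2\delta(i)\le|\delta|^2$. Multiplying by $\delta_i$ and summing gives $2|\delta|^2\le\hgt\delta\cdot|\delta|^2$. Hence $|\delta|^2=0$ and $\delta(i)=0$ on $\supp\delta$. By minimality and (K3), $\delta$ is a basic null root.

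It suffices to show that $\gamma-\delta\in\mathcal D$. The inequality $(\gamma-\delta)(k)\le2$ is clear unless $k\in\supp\gamma\setminus\supp\delta$ and $m:=-\delta(k)\ge3$. In that situation let $\{i,j\}$ be an edge of $\supp\delta$, and let $c\le2$ be the number of its ends adjacent to $k$. The vector $\delta+\alpha_k-\alpha_i-\alpha_j$ lies between $0$ and $\gamma$ and has smaller height than $\delta$. So its square length $4-2m+2c$ is positive, which forces $m=3$ and $c=2$. Thus $k$ is adjacent to every vertex of $\supp\delta$, so $\hgt\delta=m=3$ and $\supp\delta$ is a triangle. Replacing any vertex $i$ of the triangle by $k$ gives another triangle, so $\gamma_k\le\gamma_i$ by the choice of $\delta$. Therefore $\gamma(k)\le2\gamma_k-3\gamma_k\le-1$, and $(\gamma-\delta)(k)\le2$.
\end{proof}

\subsection{Minuscule weights}\label{minus}
Let $J$ be of finite type. We regard its weights as real combinations of the $\alpha_j$, $j\in J$. Each coset of the root lattice of $J$ in its weight lattice contains a unique dominant weight $\eta$ with $(\eta|\alpha)\le1$ for all roots $\alpha$ of $J$. We call it \emph{minuscule}, allowing $\eta=0$. It has least length in its coset, and it lies below every dominant weight of the coset.

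\begin{lemma}\label{ineq}
Let $\eta$ be minuscule and let $\xi$ be a dominant integral weight of $J$. Then $(\eta|\xi)\le|\xi|^2$. If equality holds and $\xi$ is nonzero on each component of $J$, then $\xi=\eta$.
\end{lemma}

\begin{proof}
We may assume that $J$ is connected, with Coxeter number $h$. Then
$$h\,(\xi-\eta|\xi)=\sum_{\alpha>0}(\xi|\alpha)\big((\xi|\alpha)-(\eta|\alpha)\big),$$
and every term is nonnegative. If all terms vanish, then $\xi(j)>0$ implies $\xi(j)=\eta(j)=1$. At most one $\eta(j)$ is nonzero, so $\xi=0$ or $\xi=\eta$.
\end{proof}

\section{Tensor products and the preprojective algebra}\label{S4}

\subsection{Two criteria for components}
For $\lambda,\mu,\nu\in\dom$, the multiplicity of $V(\nu)$ in $V(\lambda)\otimes V(\mu)$ equals
\begin{equation}\label{PRV}
\dim\{v\in V(\mu)_{\nu-\lambda}:\ e_i^{\lambda(i)+1}v=0\text{ for all }i\}.
\end{equation}
This is the formula of \cite{PRV}. It holds for every symmetrizable Kac--Moody algebra, by complete reducibility and the presentation of $V(\lambda)$ in \cite[Corollary 10.4]{Kac}. Taking $v$ to be an extremal vector gives the following.

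\begin{lemma}\label{extremal}
If $\lambda,\mu\in\dom$ and $\lambda+w\mu\in\dom$ for some $w\in W$, then $V(\lambda+w\mu)\subset V(\lambda)\otimes V(\mu)$.
\end{lemma}

Let $H$ be the set of oriented edges $h\colon s(h)\to t(h)$ of the Dynkin graph, let $\bar h$ be the reverse of $h$, and fix signs with $\varepsilon(\bar h)=-\varepsilon(h)$. A module over the preprojective algebra $\Pi$ is a finite-dimensional $I$-graded space $V$ with maps $x_h\colon V_{s(h)}\to V_{t(h)}$ such that $\sum_h\varepsilon(h)x_hx_{\bar h}=0$. Put $\udim V=\sum(\dim V_i)\alpha_i$ and $G_V=\prod GL(V_i)$. Let $S_i$ be the module of dimension $\alpha_i$. A module is \emph{nilpotent} if all its composition factors are among the $S_i$. For $\udim V=\beta$, the nilpotent module structures on $V$ form a variety $\mathcal N(V)$ of pure dimension
\begin{equation}\label{Lusztig}
\dim\mathcal N(V)=\dim G_V-\tfrac12|\beta|^2
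\end{equation}
by \cite[Theorem 12.3]{Lu}. We say that $M$ has \emph{top at most $\mu$} if $\dim\Hom(M,S_i)\le\mu(i)$ for all $i$, and \emph{socle at most $\lambda$} if $\dim\Hom(S_i,M)\le\lambda(i)$ for all $i$. These are open conditions.

\begin{theorem}[\cite{KS,Ka}]\label{KS}
Let $\lambda,\mu\in\dom$ and $\beta\in Q^+$. There is a nilpotent $\Pi$-module of dimension $\beta$ with top at most $\mu$ and socle at most $\lambda$ if and only if $\lambda+\mu-\beta$ is the highest weight of a component of $V(\lambda)\otimes V(\mu)$.
\end{theorem}

Indeed, by \cite{KS} the irreducible components of the varieties $\mathcal N(V)$ form the crystal $B(\infty)$, and the generic multiplicities of $S_i$ in the top and the socle are the functions $\varepsilon_i$ and $\varepsilon_i^*$. By \cite{Ka}, the elements of weight $-\beta$ satisfying the two bounds count the copies of $V(\lambda+\mu-\beta)$.

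We also need one existence result, a special case of \cite[Theorem 1.2]{CB2}: the preprojective algebra of an affine Dynkin graph has a simple module whose dimension is the basic null root. Such a module is not nilpotent.

\subsection{Framed modules}
Let $\mu\in\dom$, and let $L_\mu$ be a graded space with $\dim(L_\mu)_i=\mu(i)$. A \emph{$\mu$-framed module} $F$ of dimension $\gamma$ consists of a graded space $U$ of dimension $\gamma$, maps $x_h$, and graded maps $a\colon L_\mu\to U$ and $b\colon U\to L_\mu$, such that
$$\sum_h\varepsilon(h)x_hx_{\bar h}+ab=0.$$
Isomorphisms are required to commute with $x$, $a$ and $b$. The \emph{invariants} of $F$ are the traces of $x$ along cycles and the maps $bx_pa$, where $p$ runs over all paths, including trivial ones. We call $F$ \emph{generated} if the image of $a$ generates $U$ under the $x_h$. A generated module has no nontrivial automorphism. A \emph{$\Pi$-submodule} of $F$ is an $x$-stable graded subspace of $\ker b$.

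Following \cite{CB2}, add to the graph a vertex $\infty$ joined to each $i$ by $\mu(i)$ edges. Framed modules become modules over the preprojective algebra of the larger graph, with the space $\C$ at $\infty$. The $\Pi$-modules are those that vanish at $\infty$. We compute $\Hom$ and $\Ext^1$ over this algebra.

For two modules $A,B$ over a preprojective algebra there is a complex
$$\bigoplus_i\Hom(A_i,B_i)\to\bigoplus_h\Hom(A_{s(h)},B_{t(h)})\to\bigoplus_i\Hom(A_i,B_i),$$
exact in $A$ and in $B$, with cohomology groups
\begin{equation}\label{CY}
\Hom(A,B),\qquad\Ext^1(A,B),\qquad\Hom(B,A)^*;
\end{equation}
see \cite[Lemma 1]{CB1} and \cite[Section 8]{GLS}. Its $1$-cocycles are the module structures on $B\oplus A$ with submodule $B$ and quotient $A$.

Let $F$ be a generated $\mu$-framed module of dimension $\gamma$ on $U$, and let $B$ be a $\Pi$-module with $\Hom(B,F)=0$. Then $\Hom(F,B)=0$ as well, so the Euler characteristic gives
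\begin{equation}\label{ext}
\dim\Ext^1(F,B)=(\mu-\gamma\,|\,\udim B).
\end{equation}
The space of cocycles has dimension $(\mu-\gamma|\udim B)+\dim\Hom_I(U,B)$, where $\Hom_I$ denotes graded linear maps.

\begin{lemma}\label{generic}
Let $F$ be a generated $\mu$-framed module of dimension $\gamma$ with $\Hom(S_i,F)=0$ for all $i\in I$. Let $M$ be a nilpotent $\Pi$-module with top at most $\mu-\gamma$. Then a general extension $0\to M\to E\to F\to0$ is generated.
\end{lemma}

\begin{proof}
No nilpotent $\Pi$-module has a nonzero map to $F$. In particular $\Hom(\rad M,F)=0$. By \eqref{CY} and the long exact sequence, the map
$$\Ext^1(F,M)\to\Ext^1(F,M/\rad M)=\bigoplus_i\Hom\big(\Hom(M,S_i),\Ext^1(F,S_i)\big)$$
is surjective. It sends an extension to its connecting maps. By \eqref{ext}, $\dim\Ext^1(F,S_i)=(\mu-\gamma)(i)\ge\dim\Hom(M,S_i)$. So for a general extension all the connecting maps are injective, and $\Hom(E,S_i)=0$ for all $i$. The quotient of $E$ by the part generated by the image of $a$ is a quotient of $M$, hence nilpotent. It must therefore be zero.
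\end{proof}

\subsection{Degeneration to the nilpotent locus}
Fix $\lambda,\mu\in\dom$ and a graded space $V$ of dimension $\beta$. Let $\mathcal X$ be the affine variety of quadruples $(x,a,b,c)$, where $(x,a,b)$ is a $\mu$-framed module structure on $V$ and $c\colon V\to L_\lambda$ is any graded map. Put $X=\mathcal X/\!/G_V$. The invariants of $(x,a,b)$ define a morphism
$$q\colon X\to X_0,$$
where $X_0$ is the corresponding quotient of the variety of triples $(x,a,b)$.

Quadruples are representations of a quiver with one extra vertex $\infty$, of dimension one. By \cite{LP}, the points of $X$ are the isomorphism classes of the semisimple ones. A quadruple is simple if and only if it is generated by the image of $a$ and no nonzero $\Pi$-submodule lies in $\ker c$. Define
$$D(\beta):=(\lambda+\mu|\beta)-\tfrac12|\beta|^2.$$

\begin{proposition}\label{fibre}
Suppose that $\kappa=\lambda+\mu-\beta$ is regular dominant and that some fibre of $q$ has dimension at least $D(\beta)-1$. Then $V(\kappa)\subset V(\lambda)\otimes V(\mu)$.
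\end{proposition}

\begin{proof}
Scaling $(x,a,b,c)$ defines an action of $\C^*$ that contracts $X$ to a point, and $q$ is equivariant. The local dimension of the fibres is upper semicontinuous on $X$. Hence $\dim q^{-1}(0)\ge D(\beta)-1$.

Consider a semisimple quadruple in $q^{-1}(0)$. All traces of cycles in $x$ vanish, so $x$ is nilpotent \cite{LP}. The quadruple is therefore a direct sum of modules $S_i$ and one simple quadruple, on a space $V'$ of some dimension $\beta'\le\beta$. The latter is generated by the image of $a$, and all $bx_pa$ vanish, so $b=0$. It thus consists of a module $M\in\mathcal N(V')$, a map $a$ whose image generates $M$, and a map $c$ that is injective on $\soc M$. In particular $M$ has top at most $\mu$ and socle at most $\lambda$. By Theorem \ref{KS}, $\kappa'=\lambda+\mu-\beta'$ is dominant and $V(\kappa')\subset V(\lambda)\otimes V(\mu)$.

The group $G_{V'}$ acts freely on these triples $(M,a,c)$. By \eqref{Lusztig}, the points of $q^{-1}(0)$ with a given $\beta'$ form a set of dimension at most $D(\beta')$. So it suffices to show that $D(\beta')\le D(\beta)-2$ whenever $\zeta=\beta-\beta'$ is nonzero. We have
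$$2D(\beta)-2D(\beta')=(\kappa+\kappa'|\zeta)=2(\kappa|\zeta)+|\zeta|^2,$$
an even integer, and $(\kappa|\zeta)\ge\hgt\zeta$ because $\kappa$ is regular. If $\hgt\zeta=1$, then $|\zeta|^2=2$. If $\hgt\zeta=2$, then $|\zeta|^2\ge0$ because $a_{ij}\ge-2$. In both cases the last expression is at least $4$. If $\hgt\zeta\ge3$, the middle expression is at least $3$, since $\kappa'$ is dominant, and so it is at least $4$.
\end{proof}

We now describe the data from which a large fibre can be built.

\begin{definition}\label{adm}
Let $\lambda,\mu,\mu'\in\dom$ with $\mu'\le\mu$. An algebraic family $(F_t)_{t\in T}$ of generated $\mu$-framed module structures on a space $U$ of dimension $\mu-\mu'$ is \emph{admissible} for $(\lambda,\mu,\mu')$ if:
\begin{enumerate}
\item $T$ is nonempty of dimension $\frac12(|\mu|^2-|\mu'|^2)-1$, and the $F_t$ are pairwise non-isomorphic;
\item the invariants of $F_t$ do not depend on $t$;
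\item each $F_t$ has at most one simple $\Pi$-submodule $N$, and if $N$ exists, then it is not nilpotent and $(\lambda|\udim N)>0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{transfer}
Suppose that an admissible family for $(\lambda,\mu,\mu')$ exists. If $\kappa$ is regular dominant and $V(\kappa)\subset V(\lambda)\otimes V(\mu')$, then $V(\kappa)\subset V(\lambda)\otimes V(\mu)$.
\end{proposition}

\begin{proof}
Let $V'$ have dimension $\beta'=\lambda+\mu'-\kappa$. Put $V=V'\oplus U$, of dimension $\beta=\lambda+\mu-\kappa$. By Theorem \ref{KS}, the modules in $\mathcal N(V')$ with top at most $\mu'$ and socle at most $\lambda$ form a nonempty open set $\mathcal N^\circ$. Let $\mathcal Y$ be the variety of quadruples $(t,M,E,c)$, where $t\in T$, $M\in\mathcal N^\circ$, $E$ is a framed module structure on $V$ with submodule $M$ and quotient $F_t$, and $c\in\Hom_I(V,L_\lambda)$. By (3), $\Hom(M,F_t)=0$. So $\mathcal Y$ is a vector bundle over $T\times\mathcal N^\circ$, of rank
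$$(\mu'|\beta')+\dim\Hom_I(U,V')+(\lambda|\beta).$$
The invariants of $E$ are those of $F_t$, because $M$ is nilpotent and killed by $b$. By (2), $\mathcal Y$ maps into a single fibre of $q$.

We claim that for each $(t,M)$ a general $(E,c)$ is a simple quadruple. By Lemma \ref{generic}, a general $E$ is generated. By (3), a simple $\Pi$-submodule of $E$ either lies in $\soc M$ or maps isomorphically onto $N$. There is at most one of the second kind: the sum of two would meet $M$ trivially, and so would embed in $F_t$. A general $c$ is injective on $\soc M$, since the socle is at most $\lambda$. It is nonzero on the copy of $N$, since $(\lambda|\udim N)>0$. This proves the claim. So the simple quadruples form a dense open subset $\mathcal Y^\circ\subset\mathcal Y$.

Two points of $\mathcal Y^\circ$ with the same image in $X$ differ by some $g\in G_V$. By (3), $V'$ is the largest nilpotent $\Pi$-submodule of $E$, so $g$ preserves $V'$. It induces an isomorphism between two members of the family. By (1) they coincide, and the induced automorphism is trivial because $F_t$ is generated. Thus $g\in G_{V'}\ltimes\Hom_I(U,V')$. Using \eqref{Lusztig}, we find that the image of $\mathcal Y^\circ$ in $X$ has dimension at least
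$$\tfrac12(|\mu|^2-|\mu'|^2)-1-\tfrac12|\beta'|^2+(\mu'|\beta')+(\lambda|\beta).$$
Since $\mu'-\beta'=\mu-\beta$, this equals $\frac12(|\mu|^2-|\mu-\beta|^2)+(\lambda|\beta)-1=D(\beta)-1$. Now apply Proposition \ref{fibre}.
\end{proof}

\section{Regular components of $V(\lambda)\otimes V(\rho)$}\label{S5}

Each of the two steps in Proposition \ref{climb} carries an admissible family.

\begin{proposition}\label{families}
Let $\lambda,\mu,\mu'\in\dom$. An admissible family for $(\lambda,\mu,\mu')$ exists in each of the following cases.
\begin{enumerate}
\item[(a)] $\mu=\mu'+\theta_J$, where $J$ is connected of finite type and $\mu'(j)=0$ for all $j\in J$.
\item[(b)] $\mu'+\delta\in W\mu$, where $\delta$ is a basic null root with $(\lambda|\delta)>0$ and $(\mu'|\delta)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Here $|\mu|^2-|\mu'|^2=2$, so we need a single module. For $j\in J$ we have $\mu(j)=\theta_J(j)$. Hence $J\cup\{\infty\}$ is the affine Dynkin graph of $J$, with basic null root $\theta_J+\alpha_\infty$. A simple module of this dimension is a generated $\mu$-framed module of dimension $\theta_J$ with no nonzero $\Pi$-submodule.

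(b) Put $\xi=\mu'+\delta$. Then $\mu'\le\mu$ and $\frac12(|\mu|^2-|\mu'|^2)=(\mu'|\delta)$. By Lemma \ref{extremal}, $V(\mu')\subset V(-\delta)\otimes V(\mu)$. So Theorem \ref{KS} provides a nilpotent $\Pi$-module $R_0$ of dimension $\mu-\xi$ with top at most $\mu$ and socle at most $-\delta$. Choose a map $a\colon L_\mu\to R_0$ whose image generates $R_0$, and put $b=0$. This gives a generated framed module $R$.

Let $N$ be a simple $\Pi$-module of dimension $\delta$. It is not nilpotent, so $\Hom(N,R)=0$. By \eqref{ext},
$$\dim\Ext^1(R,N)=(\xi|\delta)=(\mu'|\delta)>0.$$
Consider the extensions $0\to N\to F\to R\to0$. If the extension does not split, then $F$ is generated, because $N$ is simple. The invariants of $F$ are those of $N$. The only non-nilpotent simple $\Pi$-submodule of $F$ is $N$. So an isomorphism between two such modules preserves $N$, acts on it by a scalar, and induces the identity on $R$. Hence non-proportional classes give non-isomorphic modules.

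Since $\Hom(N,R/\soc R_0)=0$, it follows from \eqref{CY} that
$$\Ext^1(R,N)\to\Ext^1(\soc R_0,N)=\bigoplus_k\Hom\big(\Hom(S_k,R),\Ext^1(S_k,N)\big)$$
is surjective. Also $\dim\Ext^1(S_k,N)=-\delta(k)\ge\dim\Hom(S_k,R)$. So on a dense open cone in $\Ext^1(R,N)$ all the connecting maps are injective, and there $\Hom(S_k,F)=0$ for all $k$. Let $T$ be the intersection of this cone with an affine hyperplane not through $0$. Lifting classes linearly to cocycles, we obtain an admissible family.
\end{proof}

\begin{theorem}\label{regular}
Let $\lambda,\kappa\in\dom$. Assume that $\kappa$ is regular and that $\{i:\lambda(i)=0\}$ is of finite type. Then $V(\kappa)\subset V(\lambda)\otimes V(\rho)$ if and only if $\kappa-\lambda\in\wt(\rho)$.
\end{theorem}

\begin{proof}
The condition is necessary by \eqref{PRV}. Assume that it holds, and let $\mathcal S$ be the set of dominant $\mu\le\rho$ with $V(\kappa)\subset V(\lambda)\otimes V(\mu)$. By Lemma \ref{extremal}, $\mathcal S$ contains the dominant conjugate of $\kappa-\lambda$. Choose $\mu'\in\mathcal S$ with $\hgt(\rho-\mu')$ least, and suppose that $\mu'\ne\rho$.

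Apply Proposition \ref{climb}. In case (a) put $\mu=\mu'+\theta_J$. In case (b) let $\mu$ be the dominant conjugate of $\mu'+\delta$. In both cases $\mu'<\mu\le\rho$. In case (b) we have $(\lambda|\delta)>0$, since $\supp\delta$ is not of finite type. We also have $(\mu'|\delta)\ge(\rho|\delta)>0$, since $-\delta$ is dominant. So Propositions \ref{families} and \ref{transfer} give $\mu\in\mathcal S$, a contradiction.
\end{proof}

In finite type, duality allows us to move the regular weight into the tensor product.

\begin{corollary}\label{finite}
Let $\g$ be of finite type, and let $\kappa,\nu\in\dom$ with $\kappa$ regular. Then $V(\nu)\subset V(\rho)\otimes V(\kappa)$ if and only if $\nu-\kappa\in\wt(\rho)$.
\end{corollary}

\begin{proof}
Since $V(\rho)$ is self-dual, the inclusion is equivalent to $V(\kappa)\subset V(\nu)\otimes V(\rho)$, and $\wt(\rho)=-\wt(\rho)$. Apply Theorem \ref{regular}.
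\end{proof}

Taking $\kappa=\rho$ and using Proposition \ref{D}, we already obtain Conjecture \ref{conj} in types $A$, $D$ and $E$.

\section{Components of $V(\rho)\otimes V(\rho)$}\label{S6}

\subsection{The main theorem}
We use one result of Jeralds and Kumar, which comes from the Goddard--Kent--Olive construction \cite[Corollary 5.5]{JK}. If $\g$ is untwisted affine with basic null root $\delta$, then
\begin{equation}\label{GKO}
V(\nu+\delta)\subset V(\rho)\otimes V(\rho)\quad\Longrightarrow\quad V(\nu)\subset V(\rho)\otim es V(\rho).
\end{equation}
Every symmetric affine Cartan matrix is untwisted.

\begin{theorem}\label{main}
Let $\nu\in\dom$ with $\nu\le2\rho$. Then $V(\nu)\subset V(\rho)\otimes V(\rho)$.
\end{theorem}

\begin{proof}
Write $\nu=2\rho-\beta$ with $\beta\in\mathcal D\cap Q^+$. We argue by induction on $\hgt\beta$, the case $\beta=0$ being clear.

\emph{Step 1: reductions.} By Theorem \ref{KS}, we need a nilpotent $\Pi$-module of dimension $\beta$ with multiplicity-free top and socle. This depends only on the graph $\supp\beta$, and over a disconnected support we may take a direct sum. So we assume that $\supp\beta=I$ and that $I$ is connected. If $I$ is affine and $\beta\ge\delta$, the theorem follows from the induction hypothesis and \eqref{GKO}. We exclude this case from now on.

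\emph{Step 2: splitting $\beta$.} The set $\{\iota\in\mathcal K:\beta-\iota\ge0\}$ is compact and closed under taking coefficientwise maxima. Let $\iota$ be its largest element, and put
$$J=\supp(\beta-\iota),\qquad K=I\setminus J.$$
By maximality, $\iota(j)=0$ for $j\in J$. By maximality and (K2), $J$ is of finite type.

For $k\in K$, let $\eta^k$ be the dominant integral weight of $J$ defined by $\eta^k(j)=-a_{jk}$ for $j\in J$. As in Section \ref{minus}, we regard it as a real combination of the $\alpha_j$, $j\in J$. Then $\alpha_k+\eta^k$ is orthogonal to these $\alpha_j$, so
$$\iota=\sum_{k\in K}\beta_k(\alpha_k+\eta^k).$$
Let $\eta$ be the minuscule weight of $J$ congruent to $\sum_k\beta_k\eta^k$. Put
$$\beta'=\iota-\eta,\qquad\gamma=\beta-\beta',\qquad\kappa=\Lambda_K+\rho-\beta'.$$
Then $\beta'\in Q^+$, because $\eta\le\sum_k\beta_k\eta^k$. Also $\gamma=(\beta-\iota)+\eta$ lies in $Q^+$ and is supported in $J$. For $j\in J$ we have $\beta'(j)=-\eta(j)\le0$, so $\kappa(j)\ge1$.

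\emph{Step 3: $\kappa$ is dominant and $V(\kappa)\subset V(\Lambda_K)\otimes V(\rho)$.} Suppose first that $\beta'(k)\le1$ for all $k\in K$. Then $\kappa$ is regular dominant, and $\kappa-\Lambda_K=\rho-\beta'\in\wt(\rho)$ by Proposition \ref{D}. Since $J$ is of finite type, Theorem \ref{regular} applies.

Suppose now that $\beta'(k)\ge2$ for some $k\in K$. Put $c=|\eta^k|^2$. We have $\beta'(k)=\iota(k)+(\eta|\eta^k)$, and
$$\iota(k)=\beta_k(2-c)-r,\qquad r:=\sum_{l\in K\setminus\{k\}}\beta_l\big((\eta^l|\eta^k)-a_{lk}\big)\ge0.$$
As $\iota(k)\le0$, Lemma \ref{ineq} gives $c\ge(\eta|\eta^k)\ge2$. Therefore
$$2\le\beta'(k)\le\iota(k)+c=2-(\beta_k-1)(c-2)-r\le2.$$
It follows that $r=0$, that $(\beta_k-1)(c-2)=0$, and that $(\eta|\eta^k)=c$.

The term of $r$ indexed by $l$ is positive if $l$ is adjacent to $k$, or if $l$ and $k$ are adjacent to a common component of $J$. Since $I$ is connected, $r=0$ forces $K=\{k\}$. Then every component of $J$ is adjacent to $k$, and Lemma \ref{ineq} gives $\eta=\eta^k$. Thus
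$$\beta'-\alpha_k=(\beta_k-1)(\alpha_k+\eta^k).$$
If $\beta_k>1$, then $c=2$, and $\alpha_k+\eta^k$ is orthogonal to all simple roots. By (K3), $I$ is then affine and $\beta\ge\beta'-\alpha_k\ge\delta$, which we have excluded. So $\beta'=\alpha_k$, and the claim of this step follows from Theorem \ref{KS} applied to the module $S_k$.

\emph{Step 4: $V_J(\nu)\subset V_J(\rho)\otimes V_J(\kappa)$.} As weights of $\g_J$, $\kappa$ is regular dominant and $\nu-\kappa=\rho-\gamma$. By Corollary \ref{finite} it is enough to show that $\rho-\gamma$ is a weight of $V_J(\rho)$.

Let $\gamma'\in Q^+$ be maximal such that $\gamma'\le\gamma$ and $\rho-\gamma'$ is a weight of $V_J(\rho)$. Suppose that $\zeta=\gamma-\gamma'$ is nonzero. Since $|\eta-\zeta|^2\ge|\eta|^2$, we have
$$(\beta-\gamma'|\zeta)=(\beta'+\zeta|\zeta)=|\zeta|^2-(\eta|\zeta)\ge\tfrac12|\zeta|^2>0.$$
So $(\beta-\gamma')(j)\ge1$ for some $j\in\supp\zeta$. As $\beta(j)\le2$, this gives $(\rho-\gamma')(j)\ge0$. By Lemma \ref{toggle} for $\g_J$, $\rho-\gamma'-\alpha_j$ is a weight of $V_J(\rho)$. This contradicts the choice of $\gamma'$.

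\emph{Step 5: conclusion.} By Step 3 and \eqref{PRV}, there is a nonzero $v_0\in V(\rho)_{\rho-\beta'}$ with
$$e_jv_0=0\quad(j\in J),\qquad e_k^2v_0=0\quad(k\in K).$$
The vector $v_0$ generates a $\g_J$-module isomorphic to $V_J(\kappa)$. By Step 4 and \eqref{PRV} for $\g_J$, this module contains a nonzero vector $v$ of weight $\rho-\beta'-\gamma=\nu-\rho$ with $e_j^2v=0$ for all $j\in J$. For $k\in K$, the generator $e_k$ commutes with every $f_j$, $j\in J$, so $e_k^2v=0$ as well. By \eqref{PRV}, $V(\nu)\subset V(\rho)\otimes V(\rho)$.
\end{proof}

\subsection{Other Cartan matrices}\label{other}
We finish by showing that the bound on the entries is needed. Here $\g$ is any symmetrizable Kac--Moody Lie algebra, and $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$.

\begin{proposition}\label{fail}
The statement of Conjecture \ref{conj} is false whenever some $a_{ij}\le-4$. It is also false for the symmetric matrix
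$$\begin{pmatrix}2&-1&-3\\-1&2&-3\\-3&-3&2\end{pmatrix}.$$
\end{proposition}

\begin{proof}
If $a_{ij}\le-4$, put $\beta=3\alpha_i+\alpha_j$. Then $2\rho-\beta$ is dominant. The space $V(\rho)_{\rho-\beta}$ is spanned by $f_i^3f_jv_\rho$ and $f_i^2f_jf_iv_\rho$, so it lies in the image of $f_i^2$. For the contravariant form, the kernel of $e_i^2$ is orthogonal to this image. Hence \eqref{PRV} vanishes.

For the displayed matrix, put $\beta=5\alpha_1+5\alpha_2+\alpha_3$ and $J=\{1,2\}$. Then $\nu=2\rho-\beta$ is dominant and vanishes on $J$. The weight spaces $V(\rho)_{\rho-\zeta}$ with $\zeta_3=1$ form a $\g_J$-module, which is a quotient of $V_J(3\rho)\otimes V_J(\rho)$. If $V(\nu)$ occurred in $V(\rho)\otimes V(\rho)$, then by \eqref{PRV} the module $V_J(\rho)\otimes V_J(3\rho)\otimes V_J(\rho)$ would have a nonzero invariant. This is impossible, since $V_J(3\rho)\not\subset V_J(\rho)\otimes V_J(\rho)$.
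\end{proof}

For a non-symmetric matrix, folding leads to components of $\mathcal N(V)$ that are stable under a diagram automorphism. The dimension count in Proposition \ref{fibre} produces a component, but not necessarily a stable one. So our method leaves the following open.

\begin{question}
Does Conjecture \ref{conj} hold for every symmetrizable generalized Cartan matrix with all entries $\ge-2$?
\end{question}

\end{document}
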